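\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\one{{\bf 1}}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title[Correlated walks and fractional Brownian motion]{The exact speed of convergence of correlated random walks to the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enriquez obtained the fractional Brownian motion as a limit of normalized sums of $M$ correlated random walks with random persistence, run for $N$ steps. We determine the Wasserstein distance, for the uniform norm, between such a sum and its limit. The upper and lower bounds agree up to constants, for all $M$, all $N$ and all $0<H<1$. For $H>\frac12$ we also give a new law for the persistence, which converges faster, and we prove that it is optimal among all laws on $[\frac12,1]$.
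\end{abstract}
\maketitle

\section{Introduction}

The fractional Brownian motion $B_H$ of index $H\in]0,1[$ is the continuous centered Gaussian process with $B_H(0)=0$ and $E[(B_H(t)-B_H(s))^2]=|t-s|^{2H}$. Its unit increments have the covariance
$$r_H(n)=\tfrac12\big(|n+1|^{2H}-2|n|^{2H}+|n-1|^{2H}\big)=H(2H-1)|n|^{2H-2}\big(1+O(n^{-2})\big).$$
Enriquez \cite{E} built $B_H$ out of walks that remember only their last step. One draws the persistences of $M$ independent walks from a suitable measure $\mu^H$, runs the walks for $N$ steps, and rescales their sum into a process $Z$ on $[0,1]$. Theorems 1, 2 and 3 of \cite{E} state that $Z$ converges to $B_H$ when $M\to\infty$ and then $N\to\infty$. Their corollaries allow $M$ and $N$ to grow together, provided $M$ dominates $N^{2-2H}$, $N/\log^2N$ or $N^{1-2H}$, according as $H>\frac12$, $H=\frac12$ or $H<\frac12$. The error estimates given there are Berry--Esseen bounds for the single variable $Z(1)$.

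We find the order of the error for the whole trajectory. For all $N\geq2$ and $M\geq1$, the smallest value of $E\sup_t|Z(t)-B_H(t)|$ over all couplings is, up to constants depending only on $H$, the minimum of 1 and
$$
\begin{cases}
N^{1-2H}+\dfrac{N^{2-2H}}{M}&\text{if }\frac12<H<1,\\[3mm]
\dfrac1{\log N}\,\log\Big(2+\dfrac N{M\log N}\Big)&\text{if }H=\frac12,\\[3mm]
N^{-H}\sqrt{\log N}+\Big(\dfrac{N^{1-2H}}{M}\Big)^{\frac{1-2H}{4-4H}}&\text{if }0<H<\frac12.
\end{cases}
$$
For $H>\frac12$, the term in $M$ is the square of the Berry--Esseen bound of \cite{E}, although it now controls the entire path. The other term is a bias in the covariance. For $H<\frac12$, the term in $M$ is the size of the largest jump of $Z$.

The way the limit depends on the relative growth of $M$ and $N$ is known for related models: see Mikosch, Resnick, Rootz\'en and Stegeman \cite{MRRS} and Gaigalas and Kaj \cite{GK} for traffic models, and Pilipauskait\.e and Surgailis \cite{PS} for autoregressive processes with a random coefficient. The two models of \cite{E} were extended to random fields by Shen and Wang \cite{SW}, and to stable limits by Shen, Wang and Zhang \cite{SWZ}. These works give limit theorems without rates. Pathwise rates are available for other approximations of $B_H$, such as moving averages of simple random walks (Szabados \cite{Sz}) and sums of Ornstein--Uhlenbeck processes (Harms \cite{Ha}). Coutin and Decreusefond \cite{CD} obtained functional rates for smooth test functions by Stein's method. We know of no earlier bound on path space for the construction of \cite{E}.

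Our upper bounds rest on Lindeberg's replacement method. We use the familiar idea that the summands already made Gaussian smooth the test function for the later ones; see Bolthausen \cite{Bo}, and Zhai \cite{Zh} and Lopes \cite{Lo} in high dimension. Here the order of the replacements is essential. We go from the least persistent walks to the most persistent ones, so that each walk meets a Gaussian noise that is rough at its own time scale. The randomness of the persistences is then averaged out frequency by frequency.

Sections 2 and 3 treat the two models. In the last part we turn to simulation. For $H>\frac12$, we remove the bias by adding an atom to $\mu^H$, and we show that no other measure does better, in either $N$ or $M$.

Throughout, $c$ and $C$ are positive constants depending only on $H$, and $x\asymp y$ means $cy\leq x\leq Cy$. We write $\|\cdot\|$ for the uniform norm, on vectors and on paths. We set
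$$W(X,X')=\sup\{|Ef(X)-Ef(X')|:\ f\text{ is 1-Lipschitz for }\|\cdot\|\},$$
and we define $d(X,X')\leq W(X,X')$ by requiring in addition $|f|\leq1$. By the Kantorovich--Rubinstein theorem, $W(X,X')$ is the least value of $E\|X-X'\|$ over all couplings. It does not increase when the same independent term is added to $X$ and $X'$, and it is at most the mean of the distances between conditional laws. Standard inequalities for Gaussian and sub-Gaussian maxima can be found in \cite{LT}.

\section{The case $1/2\leq H<1$}

\subsection{The correlated random walk}

The following parametrization will serve for both models.

\begin{defi}
Let $u\in[0,1]$ and $\rho=1-u$. The chain $\xi=(\xi_k)_{k\geq0}$ of parameter $u$ starts from a fair sign $\xi_0$. Each time $k\geq1$ is, independently, a refresh time with probability $u$. At a refresh time $\xi_k$ is a new fair sign, and otherwise $\xi_k=\xi_{k-1}$. The correlated random walk with persistence $p=1-u/2$ is $X_n=\xi_1+\dots+\xi_n$.
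\end{defi}

We have $E[\xi_k\xi_l]=\rho^{|k-l|}$. The centered Gaussian sequence $\gamma$ with this covariance will be called the twin of $\xi$. For $u>0$, the covariance equals $\frac1{2\pi}\int_{-\pi}^\pi e^{i(k-l)\theta}f_u(\theta)d\theta$, with the spectral density
\begin{equation}\label{fu}
f_u(\theta)=\frac{u(2-u)}{u^2+4\rho\sin^2(\theta/2)}\asymp\frac u{u^2+\theta^2}.
\end{equation}
We put $v=\max(u,1/N)$ and $Tx=(x_1+\dots+x_n)_{1\leq n\leq N}$.

For a spectral density $F$, let $G(F)$ be the image under $T$ of the corresponding stationary Gaussian sequence. Thus $G(F_H)$ has the law of $(B_H(n))_{n\leq N}$, where $F_H$ is the spectral density of $r_H$. The increments of $G(F)$ over $\ell$ steps have variance at most
\begin{equation}\label{var}
C\int_{-\pi}^\pi\min(\ell,1/|\theta|)^2F(\theta)\,d\theta .
\end{equation}
Using one white noise in two spectral representations gives
\begin{equation}\label{coupl}
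W(G(F),G(F'))\leq E\big\|G\big((\sqrt F-\sqrt{F'})^2\big)\big\|,\qquad(\sqrt F-\sqrt{F'})^2\leq\frac{(F-F')^2}{\max(F,F')}.
\end{equation}
The Cameron--Martin norm of a centered Gaussian vector $\Gamma$ is $|h|_\Gamma=\sup\{\langle a,h\rangle:E\langle a,\Gamma\rangle^2\leq1\}$. If an interval $J$ has $\ell$ points in $[1,N]$, the Parseval and Cauchy--Schwarz inequalities give
\begin{equation}\label{cm}
|T\one_J|^2_{G(F)}\leq C\int_{-\pi}^\pi\min(\ell,1/|\theta|)^2\,\frac{d\theta}{F(\theta)}.
\end{equation}

We shall often use dyadic chaining. Let $(x_n)_{0\leq n\leq N}$ start from 0, and suppose that the even moments of its increments over $\ell$ steps are at most those of a centered Gaussian variable of variance $V(\ell)$. Any $]0,n]$ is a union of dyadic intervals of distinct lengths, so
\begin{equation}\label{chain}
E[\|x\|^6]^{1/6}\leq C\sum_{2^j\leq N}\sqrt{V(2^j)\log(2N/2^j)}.
\end{equation}
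When $V(\ell)$ is a positive power of $\ell$, the right side is at most a constant times $\sqrt{V(N)}$.

\begin{prop}\label{mom}
Let $\xi^i$ be independent chains with fixed parameters $u_i$, and let $\gamma^i$ be independent twins. The even moments of the increments of $\sum_iT\xi^i$ are at most those of $\sum_iT\gamma^i$. The variables $\|\sum_iT\xi^i\|$ and $\|\sum_iT\gamma^i\|$ have $L^6$ norm at most $C(N\sum_i1/v_i)^{1/2}$.
\end{prop}

Proof: For $k_1\leq\dots\leq k_{2r}$ we have $E[\xi_{k_1}\cdots\xi_{k_{2r}}]=\prod_j\rho^{k_{2j}-k_{2j-1}}$. This is one of the terms of Wick's formula for $\gamma$, and the other terms are nonnegative. Odd moments vanish. The first assertion follows; it is a simple case of Newman's inequality \cite{Ne}. Since $E[X_\ell^2]\leq\ell\min(\ell,2/u)\leq2\ell/v$ for $\ell\leq N$, the second one follows from \eqref{chain}. \qed

\medskip
We also record the classical cost of discretizing time. For a path $x$ on $[0,1]$, put
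$$\Omega_n(x)=\min\Big(1,\max_{0\leq k<n}\big|x\big(\tfrac{k+1/2}n\big)-x\big(\tfrac kn\big)\big|\Big).$$

\begin{prop}\label{step}
Let $H\in]0,1[$. Then $E\,\Omega_n(B_H)\geq cn^{-H}\sqrt{\log2n}$. Any process $Z$ that is constant on the intervals $[\frac kN,\frac{k+1}N[$ satisfies $d(Z,B_H)\geq cN^{-H}\sqrt{\log2N}$. Moreover,
$$E\sup_{t\leq1}|B_H(t)-B_H([Nt]/N)|\leq CN^{-H}\sqrt{\log2N}.$$
\end{prop}

Proof: The $n$ increments in $\Omega_n(B_H)$ have standard deviation $(2n)^{-H}$, and their correlations are bounded away from 1. By Sudakov's minoration, their largest modulus has mean at least $cn^{-H}\sqrt{\log2n}$. Its $L^2$ norm is of the same order, so the Paley--Zygmund inequality gives the first claim. The second follows, since $\Omega_N$ is 2-Lipschitz and $\Omega_N(Z)=0$. The last supremum is the maximum of $N$ variables distributed as $N^{-H}\|B_H\|$, and $\|B_H\|$ has Gaussian tails. \qed

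\subsection{Comparison with Gaussian processes}

We first replace one chain by its twin in the presence of a Gaussian noise. Below, $J$ runs over the intervals of $\{0,\dots,N\}$.

\begin{prop}\label{repl}
Let $\xi$ have parameter $u>0$, let $A:\R^{\{0,\dots,N\}}\to\R^n$ be linear, and let $\Gamma$ be an independent nondegenerate centered Gaussian vector of $\R^n$. Assume that, for all $J$,
$$\|A\one_J\|\leq a(1+u|J|),\qquad|A\one_J|_\Gamma\leq b(1+u|J|).$$
Then $W(\Gamma+A\xi,\Gamma+A\gamma)\leq C(1+uN)ab^3$. If $A$ vanishes on constant sequences, $1+uN$ can be replaced by $uN$.
\end{prop}

Proof: Let $f$ be smooth and 1-Lipschitz, and put $\Phi(x)=Ef(\Gamma+Ax)$. Define the seminorm $[h]=\max(\|Ah\|/a,|Ah|_\Gamma/b)$, so that $[\one_J]\leq1+u|J|$. We differentiate $\Phi$ once through $f$ and three times through the density of $\Gamma$. The last three derivatives produce a Hermite polynomial of $L^2$ norm at most $\sqrt6\,|Ah_2|_\Gamma|Ah_3|_\Gamma|Ah_4|_\Gamma$. Hence
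\begin{equation}\label{d4}
|D^4\Phi(x)(h_1,h_2,h_3,h_4)|\leq\sqrt6\,ab^3[h_1][h_2][h_3][h_4].
\end{equation}

Put $\eta_0=\xi_0$, $\eta_k=\xi_k-\rho\xi_{k-1}$ for $k\geq1$, and $w_k(l)=\rho^{l-k}\one_{l\geq k}$. Then $\xi=\sum_{k=0}^N\eta_kw_k$. For $k\geq1$ and given the past, $\eta_k$ equals $u\xi_{k-1}$ with probability $1-u/2$, and $-(2-u)\xi_{k-1}$ otherwise. Its first three conditional moments are therefore
$$0,\qquad1-\rho^2,\qquad-2\rho(1-\rho^2)\xi_{k-1},$$
and the fourth is $O(u)$. Likewise $\gamma=\sum_kg_kw_k$, where the $g_k$ are independent centered Gaussian variables with $Eg_k^2=E\eta_k^2$. The vector $w_k$ is the mean of $\one_J$ for a random interval $J$ that starts at $k$ and has geometric length of mean $1/u$, truncated at $N$. So $[w_k]\leq2$.

With $\zeta_k=\sum_{l<k}\eta_lw_l+\sum_{l>k}g_lw_l$, we have
$$E\Phi(\xi)-E\Phi(\gamma)=\sum_{k=0}^NE[\Phi(\zeta_k+\eta_kw_k)-\Phi(\zeta_k+g_kw_k)].$$
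We expand each term by Taylor's formula. For $k\geq1$ the terms of order one and two cancel, and by \eqref{d4} there remains
$$-\tfrac13\rho(1-\rho^2)\,E[\xi_{k-1}D^3\Phi(\zeta_k)(w_k,w_k,w_k)]+O(uab^3).$$
Let $\tau$ be the last refresh time before $k$, with $\tau=0$ if there is none. Then
$$\zeta_k=\zeta'+\xi_{k-1}h,\qquad h=\one_{[\tau,k-1]}+\rho w_k,\qquad\zeta'=\xi\one_{[0,\tau[}+\sum_{l>k}g_lw_l,$$
and $\xi_{k-1}$ is a fair sign independent of $(\zeta',h)$. Also $E[k-\tau]\leq1/u$, so $[h]$ has mean at most 4. Averaging over the sign and using \eqref{d4} again, we see that the last expectation is $O(ab^3)$. Thus the terms $k\geq1$ contribute $O(uNab^3)$ in total.

For $k=0$, three moments agree and the term is $O(ab^3[w_0]^4)$. This proves the first claim. Suppose now that $A$ vanishes on constants and that $uN\leq1$. The vector $1-w_0$ is the mean of $\one_{[\tau',N]}$, where $\tau'$ is the first refresh time. Hence $[w_0]\leq2P(\tau'\leq N)\leq2uN$, which proves the second claim. \qed

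\medskip
When no noise is available, we add an artificial one. Write $\|x\|_{\rm var}=|x_1|+\sum_k|x_{k+1}-x_k|$.

\begin{prop}\label{crude}
Let $\xi^i$ be independent chains with fixed parameters $u_i>0$. Let $A_i$ be linear maps into $\R^n$ such that $\|A_i\one_J\|_{\rm var}\leq a(1+u_i|J|)$ for all $J$. Then, with $m=\sum_i(1+u_iN)$,
$$W\Big(\sum_iA_i\xi^i,\sum_iA_i\gamma^i\Big)\leq Cam^{1/4}\log^{3/2}(2n).$$
If all the $A_i$ vanish on constants, one can take $m=N\sum_iu_i$.
\end{prop}

Proof: Let $2^{r-1}<n\leq2^r$. Let $R$ be the restriction to $\{1,\dots,n\}$ of $\sum_Ig_I\one_I$, where $I$ runs over the dyadic subintervals of $\{1,\dots,2^r\}$ and the $g_I$ are independent standard Gaussian variables. Each coordinate has variance $r+1$, so $E\|R\|\leq C(r+1)$. An interval $[k,2^r]$ is a disjoint union of at most $r+1$ dyadic intervals, so $|x|_R\leq\sqrt{r+1}\,\|x\|_{\rm var}$. Add $tR$ to both sums, and replace the chains one at a time by Proposition \ref{repl}. The total cost is at most
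$$Ct(r+1)+Cma^4t^{-3}(r+1)^{3/2}.$$
We take $t=am^{1/4}$. \qed

\medskip
Next we let the parameters be random. We use the circulant embedding of a stationary covariance, as in \cite{DH}. For $-N<k\leq N$, put
$$\phi_k(u)=\big(1-(-1)^k\rho^N\big)f_u(\pi k/N),\qquad t_k=\frac{1+|k|}{4N}\leq\frac12.$$
Summing geometric series shows that $\phi_k(u)=\sum_{-N<n\leq N}\rho^{|n|}e^{i\pi kn/N}$. By \eqref{fu},
\begin{equation}\label{phi}
\phi_k(u)\leq\frac C{\max(u,t_k)},\qquad\text{and}\qquad\phi_k(u)\geq\frac cu\quad\text{if }u\geq t_k.
\end{equation}
Let $u_1,\dots,u_M$ be i.i.d., let $u_*\geq0$, and set
$$\hat F=\sum_{i:\,u_i>u_*}f_{u_i},\qquad F=E\hat F,\qquad\lambda_k=\sum_{i:\,u_i>u_*}\phi_k(u_i),\qquad\bar\lambda_k=E\lambda_k.$$
We assume $\bar\lambda_k>0$, and we put $x_k=\lambda_k/\bar\lambda_k-1$. Let $I_j$ be the set of indices with $2^j\leq1+|k|<2^{j+1}$, and let $Q_j$ be the Euclidean norm of $(x_k)_{k\in I_0\cup\dots\cup I_j}$. We denote by $G(\hat F)$ the corresponding mixture of Gaussian vectors.

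\begin{prop}\label{mix}
With $\omega_j=\sqrt N\,(j+1)^{3/2}2^{-j}\max_{k\in I_j}\bar\lambda_k^{1/2}$,
$$W(G(\hat F),G(F))\leq C\sum_{2^j\leq N+1}\omega_j\,E[\min(Q_j,Q_j^2)].$$
\end{prop}

Proof: Let $e_k(n)=(2N)^{-1/2}\sum_{l=1}^n(\cos+\sin)(\pi kl/N)$, and let the $g_k$ be independent standard Gaussian variables. By Fourier inversion, $G(\hat F)$ and $G(F)$ have the laws of $\sum\lambda_k^{1/2}g_ke_k$ and $\sum\bar\lambda_k^{1/2}g_ke_k$. For $k\in I_j$, the increments of $e_k$ over $\ell$ steps are at most $CN^{-1/2}\min(\ell,N2^{-j})$. So \eqref{chain} gives, for any real numbers $a_k$,
\begin{equation}\label{block}
E\Big[\Big\|\sum_{k\in I_j}a_k\bar\lambda_k^{1/2}g_ke_k\Big\|^2\Big]^{1/2}\leq C\omega_j\Big(\sum_{k\in I_j}a_k^2\Big)^{1/2}.
\end{equation}
Let $f$ be smooth and 1-Lipschitz, and put $\tilde f(z)=f(\sum\bar\lambda_k^{1/2}z_ke_k)$. Let $E_y$ be the expectation under which the $z_k$ are independent centered Gaussian variables of variances $1+y_k$, and let $\Psi(y)=E_y\tilde f$. We must bound $|E\Psi(x)-\Psi(0)|$.

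Fix $x$. Let $x^j$ coincide with $x$ on $I_0\cup\dots\cup I_j$ and vanish elsewhere, with $x^{-1}=0$. Put $U_j(z)=\frac12\sum_{k\in I_j}x_kz_k\partial_k\tilde f(z)$. We have $|U_j(z)|\leq\|\sum_{k\in I_j}x_k\bar\lambda_k^{1/2}z_ke_k\|$, so \eqref{block} gives $E_0[U_j^2]^{1/2}\leq C\omega_jQ_j$. We claim that
\begin{equation}\label{claim}
|\Psi(x^j)-\Psi(x^{j-1})-E_0U_j|\leq C\omega_j\min(Q_j,Q_j^2).
\end{equation}
If $Q_j>\frac12$, this follows from \eqref{block} and from $|\sqrt{1+x_k}-1|\leq|x_k|$. Suppose $Q_j\leq\frac12$. At the point $y=x^{j-1}+t(x^j-x^{j-1})$, $0\leq t\leq1$, the derivative of $\Psi(y)$ in $t$ is
$$\frac12\,E_y\sum_{k\in I_j}\frac{x_k}{1+y_k}\,z_k\partial_k\tilde f(z)=E_yU_j+O(\omega_jQ_j^2),$$
again by \eqref{block}. The $\chi^2$ divergence of the law under $E_y$ from the law under $E_0$ is $\prod_k(1-y_k^2)^{-1/2}-1\leq CQ_j^2$. By the Cauchy--Schwarz inequality, $|E_yU_j-E_0U_j|\leq C\omega_jQ_j^2$. This proves \eqref{claim}.

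Finally, $E_0U_j$ is linear in $x$, and $x$ is centered. We take expectations in \eqref{claim} and sum over $j$. \qed

\subsection{Statement and proof of the result}

In this subsection $X^1,\dots,X^M$ are independent correlated walks whose persistences are drawn independently from $\mu^H$, and $S=X^1+\dots+X^M$.

\begin{theo}\label{th1}
Let $H\in]1/2,1[$, and let $\mu^H$ have the density $(1-H)2^{3-2H}(1-p)^{1-2H}$ on $[\frac12,1]$. Put
$$Z(t)=c_H\frac{S_{[Nt]}}{N^H\sqrt M},\qquad c_H^2=\frac{H(2H-1)}{\Gamma(3-2H)}.$$
Then, for all $N\geq2$ and $M\geq1$,
$$d(Z,B_H)\asymp W(Z,B_H)\asymp\min\Big(1,\ N^{1-2H}+\frac{N^{2-2H}}M\Big).$$
\end{theo}

Proof: Put $\alpha=2-2H$ and $K=M/N^\alpha$. The parameter $u=2(1-p)$ has the density $\alpha u^{\alpha-1}$ on $]0,1]$. We call $]2^{-j-1},2^{-j}]$ the level $j$, and we let $M_j$ be the number of $u_i$ in it. In Steps 1 and 2 we only use
\begin{equation}\label{A}
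P(2^{-j-1}<u\leq2^{-j})\asymp2^{-j\alpha},\qquad j\geq0.
\end{equation}
Since $E[1/v]\leq CN^{1-\alpha}$, Proposition \ref{mom} gives $E[\|Z\|^2]\leq C$. So we may assume $K\geq1$ in the upper bound. We define $\hat F$ and $F$ as above, with $u_*=0$.

\smallskip
{\it Step 1: replacing the walks.} Call the environment $(u_i)$ good if $M_j\geq\frac12EM_j$ whenever $2^j\leq N$. By Chernoff's bound, the environment is bad with probability at most $Ce^{-cK}$. By Proposition \ref{mom} and the Cauchy--Schwarz inequality, bad environments contribute at most $C\sqrt MN^H/K$ to $W(S,G(\hat F))$.

Fix a good environment. We replace the walks of level 0 by their twins all at once, using Proposition \ref{crude} with $A_i=T$ and $a=2$. This costs at most $C(MN)^{1/4}\log^{3/2}(2N)$.

We replace the other walks one at a time, by increasing level. Consider a walk with parameter $u$ in level $j\geq1$. Let $\Gamma$ be the sum of the $T\gamma^i$ over the levels less than $j$. For each $\theta$ there is a level $j'<j$ with $2^{j'}\leq N$ and $2^{-j'}\asymp\max(v,|\theta|)$. By \eqref{fu}, the spectral density of $\Gamma$ is therefore at least $cM\max(v,|\theta|)^{\alpha-1}$. If $J$ has $\ell$ points in $[1,N]$, then $\|T\one_J\|=\ell\leq(1+u|J|)/v$, and \eqref{cm} gives
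$$|T\one_J|_\Gamma^2\leq\frac CM\big(v^{1-\alpha}\ell+\ell^\alpha\big)\leq\frac C{Mv^\alpha}(1+u|J|).$$
We apply Proposition \ref{repl} with $a=1/v$ and $b^2=C/(Mv^\alpha)$. Since $1+uN\leq2vN$, this replacement costs at most $CN(Mv^\alpha)^{-3/2}$. By \eqref{A}, $E[v^{-3\alpha/2}]\leq CN^{\alpha/2}$. The mean total cost is thus at most $CN^{1+\alpha/2}M^{-1/2}=C\sqrt MN^H/K$.

\smallskip
{\it Step 2: averaging the environment.} By \eqref{phi} and \eqref{A}, we have $\bar\lambda_k\asymp Mt_k^{\alpha-1}$ and ${\rm Var}\,\lambda_k\leq CMt_k^{\alpha-2}$. Hence $Ex_k^2\leq CK^{-1}(1+|k|)^{-\alpha}$, and
$$EQ_j^2\leq C\,2^{j(1-\alpha)}/K,\qquad\omega_j\leq C\sqrt MN^H(j+1)^{3/2}2^{j(\alpha-3)/2}.$$
Proposition \ref{mix} gives $W(G(\hat F),G(F))\leq C\sqrt MN^H/K$.

The cost of level 0, divided by $\sqrt MN^H$, is at most
$$C\,(N^{-H})^{3/4}K^{-1/4}\,N^{(H-1)/4}\log^{3/2}(2N)\leq C(N^{-H}+K^{-1}).$$
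With $F_1=Ef_u=F/M$, we have proved that
\begin{equation}\label{gauss}
W\Big(\frac S{N^H\sqrt M},\frac{G(F_1)}{N^H}\Big)\leq C\Big(N^{-H}+\frac1K\Big).
\end{equation}

\smallskip
{\it Step 3: the covariance.} For $n\geq0$, the covariance of the steps is
$$r(n)=E[(1-u)^n]=\frac{\Gamma(1+\alpha)\Gamma(n+1)}{\Gamma(n+1+\alpha)}=\Gamma(1+\alpha)n^{-\alpha}\big(1+O(1/n)\big).$$
So $\Delta=c_H^2r-r_H$ satisfies $\Delta(n)=O((1+|n|)^{-1-\alpha})$. By induction on $n$,
$$\sum_{|k|\leq n}r(k)=\frac{2(n+1)r(n)-(1+\alpha)}{1-\alpha},\qquad\sum_{|k|\leq n}r_H(k)=(n+1)^{2H}-n^{2H}.$$
Letting $n\to\infty$, we find
\begin{equation}\label{kappa}
\sum_{n\in\Z}\Delta(n)=-\kappa,\qquad\kappa=c_H^2\,\frac{1+\alpha}{1-\alpha}>0.
\end{equation}
Since $\Delta$ is summable, $c_H^2F_1-F_H$ is bounded. Also $F_1\geq c|\theta|^{\alpha-1}$. In the coupling \eqref{coupl} of $G(c_H^2F_1)$ and $G(F_H)$, the difference has spectral density at most $C|\theta|^{1-\alpha}$. By \eqref{var} its increments have variance at most $C\ell^\alpha$, and by \eqref{chain} its norm has mean at most $CN^{1-H}$. We divide by $N^H$, and we use \eqref{gauss} and the last part of Proposition \ref{step}. This proves the upper bound.

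\smallskip
{\it Step 4: the lower bound.} For bounded $N$, Proposition \ref{step} gives $d(Z,B_H)\geq c$. So we may assume that $N$ is large.

Suppose first that $K$ is small. Define $u_0$ by $Mu_0^\alpha=\sqrt K$, so that $(Nu_0)^\alpha=K^{-1/2}$. With probability at least $1-C\sqrt K$, all the $u_i$ exceed $u_0$. Since $E[X_N^2\,|\,u]\leq2N/u$,
\begin{equation}\label{small}
E[Z(1)^2;\ \min_iu_i>u_0]\leq C(Nu_0)^{\alpha-1}=CK^{\frac{1-\alpha}{2\alpha}}.
\end{equation}
Thus $E\min(1,|Z(1)|)$ tends to 0 with $K$, and there is $k_0>0$ such that $d(Z,B_H)\geq c$ for $K\leq k_0$.

Now let $K\geq k_0$, and let $\zeta=c_HX_N/(N^H\sqrt M)$ be the contribution of one walk to $Z(1)$. We have $|\zeta|\leq c_HK^{-1/2}$, with equality with probability at least $cN^{-\alpha}$. Hence $ME\zeta^4\geq c/K$. Take $t=\min(1,\sqrt{k_0}/c_H)$, so that $|t\zeta|\leq1$. We use $\cos y\geq1-y^2/2+y^4/30$ for $|y|\leq1$, then $\log(1-x)\geq-x-x^2$ for $0\leq x\leq\frac12$, and finally $e^x\geq1+x$. Since $E\cos(tZ(1))=(E\cos t\zeta)^M$, we get
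\begin{equation}\label{cos}
E\cos(tZ(1))-e^{-t^2/2}\geq e^{-t^2/2}\Big(\frac{t^2}2\big(1-EZ(1)^2\big)+\frac cK-\frac CM\Big).
\end{equation}
The term $1/M=N^{-\alpha}/K$ is negligible. By \eqref{kappa},
$$1-EZ(1)^2=-N^{-2H}\sum_{|n|<N}(N-|n|)\Delta(n)=\kappa N^{1-2H}+O(1/N).$$
The two errors have the same sign, and $d(Z,B_H)\geq c(N^{1-2H}+1/K)$. \qed

\medskip
For $H=\frac12$ the convergence is only logarithmic.

\begin{theo}\label{th2}
Let $\mu^{1/2}$ be the uniform law on $[\frac12,1]$, and put $Z(t)=S_{[Nt]}/\sqrt{2MN\log N}$. Then, for all $N\geq2$ and $M\geq1$,
$$d(Z,B_{1/2})\asymp W(Z,B_{1/2})\asymp\frac1{\log N}\,\log\Big(2+\frac N{M\log N}\Big).$$
\end{theo}

Proof: Now $u$ is uniform on $]0,1]$. Put $L=\log N$, $\sigma=\sqrt{MNL}$ and $u_*=1/(ML)$. Call $\delta$ the announced rate, and note that $c/L\leq\delta\leq C$. Proposition \ref{mom} gives $E[\|Z\|^2]\leq C$. By Proposition \ref{step} we may therefore assume that $N$ is large. In the upper bound we may also assume $M\geq\sqrt N$, since otherwise $\delta\geq c$.

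\smallskip
{\it Step 1: replacing the walks.} We discard the walks with $u_i\leq u_*$. By Proposition \ref{mom}, this costs at most $CM\int_0^{u_*}\sqrt{N/u}\,du\leq C\sigma/L$.

Let $\bar u=2^{-\bar\jmath}$ belong to $[N^{-1/8},2N^{-1/8}[$. By Proposition \ref{crude}, replacing all the walks with $u_i>\bar u$ costs at most $CN^{1/8}(MN)^{1/4}L^{3/2}\leq C\sigma/L$. Let $\Gamma$ be the sum of the corresponding $T\gamma^i$.

Call the environment good if $M_j\geq\frac12EM_j$ for all $j<\bar\jmath$. Bad environments have probability at most $CL\exp(-cN^{3/8})$, and they contribute at most $C\sigma/L$. In a good environment, the spectral density of $\Gamma$ is at least $cM$ everywhere. Each level $j<\bar\jmath$ contributes at least $cM$ to it for $|\theta|\leq2^{-j}$, so it is at least $cML$ for $|\theta|\leq\sqrt{\bar u}$. By \eqref{cm},
\begin{equation}\label{cm2}
|T\one_J|_\Gamma^2\leq C\Big(\frac\ell{ML}+\frac1{M\sqrt{\bar u}}\Big)\leq C\,\frac{\ell+1/\bar u}{ML}.
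\end{equation}

Consider a walk with $u_*<u\leq\bar u$, and put $s^2=1/(vML)\leq u_*/u\leq1$. Note that $\sigma s=\sqrt{N/v}$. We claim that
\begin{equation}\label{one}
W(\Gamma+T\xi,\Gamma+T\gamma)\leq C\sigma s^{11/5}.
\end{equation}
By \eqref{cm2}, Proposition \ref{repl} applies with $a=1/v$ and $b=Cs$. It gives the bound $CNs^3=C\sigma s^4\sqrt{Nv}$, which proves the claim when $Nv\leq s^{-18/5}$.

Otherwise $v=u$, and $q=\lceil Ns^{18/5}\rceil$ satisfies $1/u<q\leq N$. Cut $\{1,\dots,N\}$ into blocks of length $q$, the last one being possibly incomplete. Let $\Pi$ replace a sequence by its average on each complete block, and by 0 on the incomplete one. The norm $\|Tx-T\Pi x\|$ is at most twice the largest modulus of a partial sum of $x$ within a block. We apply the $L^6$ bound of Proposition \ref{mom} in each of the at most $2N/q$ blocks. For $x=\xi$ and for $x=\gamma$, it gives
$$E\|Tx-T\Pi x\|\leq C(N/q)^{1/6}\sqrt{q/u}=C\sigma s(q/N)^{1/3}\leq C\sigma s^{11/5}.$$
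Next, $\Pi\one_J$ is a combination of indicators of complete blocks, with nonnegative coefficients of sum at most $|J|/q$. So \eqref{cm2} gives $|T\Pi\one_J|_\Gamma\leq C|J|/\sqrt{qML}$. Proposition \ref{repl} applies to $A=T\Pi$, with $a=1/u$ and $b=Cs/\sqrt{uq}$. It gives the bound
$$CNs^3(uq)^{-3/2}\leq CNs^3(uq)^{-1/2}=C\sigma s^4\sqrt{N/q}\leq C\sigma s^{11/5}.$$
This proves \eqref{one}. Since $M\int_{u_*}^1(u_*/u)^{11/10}du\leq10/L$, we conclude that $W(S,G(\hat F))\leq C\sigma/L$.

\smallskip
{\it Step 2: averaging the environment.} By \eqref{phi}, we have $\bar\lambda_k\leq CML$. For $k\in I_0\cup\dots\cup I_j$ we also have
$$\bar\lambda_k\geq cM\log\frac1{\max(t_k,u_*)}\geq\frac{cML}{j+1},$$
as one checks separately for $2^j\leq\sqrt N$ and for $2^j>\sqrt N$. The vector $(x_k)_{k\in I_0\cup\dots\cup I_j}$ is a sum of $M$ independent centered vectors. Before centering, the $i$-th one has Euclidean norm at most $C(j+1)2^{j/2}(u_*/u_i)\one_{u_i>u_*}$. Independent centered Euclidean vectors satisfy $E|\sum y_i|^{3/2}\leq C\sum E|y_i|^{3/2}$ in every dimension, by symmetrization. Therefore
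$$E\min(Q_j,Q_j^2)\leq EQ_j^{3/2}\leq C(j+1)^{3/2}2^{3j/4}Mu_*.$$
As $\omega_j\leq C\sigma(j+1)^{3/2}2^{-j}$, Proposition \ref{mix} gives $W(G(\hat F),G(F))\leq C\sigma/L$.

\smallskip
{\it Step 3: the covariance.} By \eqref{fu}, $f_u(\theta)=2/u+O(1+\theta^2/u^3)$ for $u\geq|\theta|$, and $f_u(\theta)\leq Cu/\theta^2$ for $u\leq|\theta|$. Hence $F(\theta)=-2M\log\max(u_*,|\theta|)+O(M)$. Since $L\delta=\log(2+Nu_*)$,
$$|F(\theta)-2ML|\leq CM\big(L\delta+\big|\log(N|\theta|)\big|\big).$$
We couple $G(F)$ with the Gaussian random walk $G(2ML)$ by \eqref{coupl}. The increments of the difference have variance at most $C\frac ML\ell\,(L\delta+\log(N/\ell))^2$. So \eqref{chain} gives $W(G(F),G(2ML))\leq C\sigma\delta$. With Proposition \ref{step}, the upper bound follows.

\smallskip
{\it Step 4: the lower bound.} Put $\zeta=X_N/(\sqrt2\,\sigma)$ and $y=ME[1-\cos\zeta]$, so that $E\cos Z(1)=(1-y/M)^M$. Here $r(n)=1/(n+1)$, and
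$$EX_N^2=2(N+1)\sum_{n=1}^N\frac1n-3N\leq2N(L-c)$$
for large $N$, because Euler's constant is less than $\frac32$. So $y\leq\frac12ME\zeta^2\leq\frac12-c/L$. Separating the case $u\leq u_*$, we also get
$$y\leq2Mu_*+\frac1{2L}\int_{u_*}^1\frac{du}u=\frac12-\frac{\log(N/(ML))-4}{2L}.$$
Together these bounds give $y\leq\frac12-c\delta$. If $M\geq\sqrt N$, then $E\cos Z(1)\geq e^{-y-y^2/M}\geq e^{-1/2}+c\delta$. If $M<\sqrt N$, the second bound gives $y\leq0.3$, and $E\cos Z(1)\geq1-y\geq0.7>e^{-1/2}$. In both cases $d(Z,B_{1/2})\geq c\delta$. \qed

\section{The case $0<H<1/2$}

\subsection{The alternating correlated random walk}

The second model of \cite{E} uses a walk $\tilde X$ with steps $\pm1$ and a fair first step. Step $2n$ repeats step $2n-1$ with probability $p$, and step $2n+1$ is always opposite to step $2n$. The process of interest is $Y_n=\tilde X_{2n}/(2\sqrt p)$. Call $\xi_n$ the step number $2n$, and $\xi_0$ the opposite of the first step. For $p\leq\frac12$, $\xi$ is the chain of parameter $u=2p$, and the sum telescopes. We can therefore adopt the following definition.

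\begin{defi}
For $u\in]0,1]$, the process $Y$ of persistence $p=u/2$ is $Y_n=(\xi_n-\xi_0)/\sqrt{2u}$, where $\xi$ is the chain of parameter $u$.
\end{defi}

We have $EY_\ell^2=(1-\rho^\ell)/u\leq\min(\ell,1/u)$. The twin $(\gamma_n-\gamma_0)/\sqrt{2u}$ has the law of $G(\psi_u)$, where
$$\psi_u(\theta)=\frac{2\sin^2(\theta/2)}u\,f_u(\theta)\asymp\frac{\theta^2}{u^2+\theta^2}.$$
Here we treat the levels separately. We fix an exponent $\nu$ with $\frac14<\nu<\frac1{4-4H}$.

\begin{prop}\label{level}
Let $S^j$ be a sum of $M_j$ independent processes $Y$ with fixed parameters $u_i\in]2^{-j-1},2^{-j}]$, and put $m=N2^{-j}M_j$. Then
\begin{align*}
E\|S^j\|&\leq C2^{j/2}\min\Big(m,\sqrt{M_j\log(2+m)}\Big),\\
W\Big(S^j,G\Big(\sum_i\psi_{u_i}\Big)\Big)&\leq C2^{j/2}\min(m^{1/2},m^\nu).
\end{align*}
\end{prop}

Proof: The total number $R$ of refreshes in $[1,N]$ has mean at most $m$, and each refresh changes $S^j$ by at most $2\cdot2^{j/2}$. Given the refresh times, $S^j$ can move at $R$ times at most. Each of its values is a sum of $M_j$ independent symmetric variables bounded by $2\cdot2^{j/2}$. The first inequality follows from these two remarks and Jensen's inequality.

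The increments of $G(\sum\psi_{u_i})$ over $\ell$ steps have variance at most $M_j\ell$. By \eqref{chain}, its norm has mean at most $C\sqrt{M_jN}=C2^{j/2}\sqrt m$. This settles the second inequality when $m\leq1$.

Let $m>1$ and $q=\lceil N/m\rceil$. We compare the two processes at the multiples of $q$, of which there are at most $m$ in $[1,N]$. The maps $A_ix=((x_{kq}-x_0)/\sqrt{2u_i})_{1\leq k\leq N/q}$ vanish on constants, and $\|A_i\one_J\|_{\rm var}\leq2\cdot2^{j/2}$. Proposition \ref{crude} bounds the distance on this grid by $C2^{j/2}m^{1/4}\log^{3/2}(2m)$.

If $q=1$ we are done. Otherwise $q\leq2N/m$. The number of refreshes between two grid points is then a sum of independent Bernoulli variables, with total mean at most 2. So the oscillation of $S^j$ between two grid points has $L^4$ norm at most $C2^{j/2}$. The same holds for the Gaussian process, by \eqref{chain}. There are at most $m+1$ such intervals, so the largest oscillation has mean at most $C2^{j/2}m^{1/4}$. \qed

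\subsection{Statement and proof of the result}

\begin{theo}\label{th3}
Let $H\in]0,1/2[$, and let $\mu^H$ have the density $(1-2H)2^{1-2H}p^{-2H}$ on $[0,\frac12]$. Let $S$ be the sum of $M$ independent processes $Y$ whose persistences are drawn independently from $\mu^H$. Put
$$Z(t)=c_H\frac{S_{[Nt]}}{N^H\sqrt M},\qquad c_H^2=\frac{2H}{\Gamma(2-2H)}.$$
Then, for all $N\geq2$ and $M\geq1$,
$$d(Z,B_H)\asymp W(Z,B_H)\asymp\min\Big(1,\ N^{-H}\sqrt{\log N}+\Big(\frac{N^{1-2H}}M\Big)^{\frac{1-2H}{4-4H}}\Big).$$
\end{theo}

Proof: This time put $\alpha=1-2H$ and $K=M/N^\alpha$. Again $u=2p$ has the density $\alpha u^{\alpha-1}$, and $EM_j\asymp M2^{-j\alpha}$. Let $m_j=N2^{-j}M_j$, so that $Em_j\asymp MN2^{-j(1+\alpha)}=K(N2^{-j})^{1+\alpha}$.

If $K\leq1$, the first part of Proposition \ref{level} and the Cauchy--Schwarz and Jensen inequalities give
$$E\|S\|\leq C\sum_{2^j\leq N}\sqrt M\,2^{jH}\sqrt{\log(2N/2^j)}+C\sum_{2^j>N}MN2^{-j(\alpha+1/2)}\leq C\sqrt MN^H.$$
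So $W(Z,B_H)\leq C$, and we may assume $K\geq1$ in the upper bound.

\smallskip
{\it Step 1: replacing the walks.} Put $\hat F=\sum_i\psi_{u_i}$. The function $\min(m^{1/2},m^\nu)$ is concave, so Proposition \ref{level} gives
$$W(S,G(\hat F))\leq C\sum_{j\geq0}2^{j/2}\min\big((Em_j)^{1/2},(Em_j)^\nu\big).$$
We have $\nu(1+\alpha)<\frac12<\frac{1+\alpha}2$. The terms therefore increase geometrically as long as $2^{j(1+\alpha)}\leq MN$, and decrease geometrically afterwards. The sum is at most
$$C(MN)^{\frac1{2+2\alpha}}=C\sqrt MN^HK^{-\frac\alpha{2+2\alpha}}.$$

\smallskip
{\it Step 2: averaging the environment.} Let $F_1=E\psi_u\asymp|\theta|^\alpha$. Since $\psi_u\leq C$, we have ${\rm Var}\,\hat F(\theta)\leq CMF_1(\theta)$, and so $E[(\sqrt{\hat F}-\sqrt{MF_1})^2]\leq C$. We apply \eqref{coupl}, \eqref{var} and \eqref{chain} given the environment, and then Jensen's inequality. This gives
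$$W(G(\hat F),G(MF_1))\leq C\sqrt N=C\sqrt MN^HK^{-1/2},$$
which is of no larger order than the bound of Step 1.

\smallskip
{\it Step 3: the covariance.} For $n\geq1$, the covariance of the increments of $Y$ is
$$r(n)=-\tfrac12E[u(1-u)^{n-1}]=-\tfrac\alpha2\,\Gamma(1+\alpha)\,n^{-1-\alpha}\big(1+O(1/n)\big).$$
So $c_H^2r(n)-r_H(n)=O(|n|^{-2-\alpha})$. Both $r$ and $r_H$ have sum zero over $\Z$, whence
$$|c_H^2F_1(\theta)-F_H(\theta)|\leq C\sum_{n\geq1}\min(1,n^2\theta^2)\,n^{-2-\alpha}\leq C|\theta|^{1+\alpha}.$$
In the coupling \eqref{coupl} of $G(c_H^2F_1)$ and $G(F_H)$, the difference has spectral density at most $C|\theta|^{2+\alpha}$. Its coordinates have bounded variance, so its norm has mean at most $C\sqrt{\log N}$. With Proposition \ref{step}, the upper bound follows.

\smallskip
{\it Step 4: the lower bound.} Since $E[Y_N^2\,|\,u]\leq1/u$, the bound \eqref{small} still holds with the present value of $\alpha$. So $d(Z,B_H)\geq c$ when $K$ is less than some $k_0>0$.

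Let $K\geq k_0$, and put $u_0=\min(1/N,(MN)^{-1/(1+\alpha)})\asymp(MN)^{-1/(1+\alpha)}$. A given chain has $u\leq u_0$ and changes sign in $[1,N]$ with probability at least $cNu_0^{1+\alpha}\geq c/M$. So, with probability at least $c$, one of the $M$ chains does so, at some time $k$. Given the parameters and all the times of sign change, the initial signs are independent and fair. Hence $|S_k-S_{k-1}|\geq\sqrt{2/u_0}$ with conditional probability at least $\frac12$. We use the 2-Lipschitz function $\min(1,\max_k|x(\frac kN)-x(\frac{k-1}N)|)$, and obtain
$$d(Z,B_H)\geq cK^{-\frac\alpha{2+2\alpha}}-CN^{-H}\sqrt{\log N}.$$
Proposition \ref{step} also gives $d(Z,B_H)\geq cN^{-H}\sqrt{\log N}$. A suitable convex combination of these two inequalities ends the proof. \qed

\medskip
Remark: We have $E|Y_N|^3\geq c\int_0^1u^{-1/2-2H}du$, which is infinite for $H\geq\frac14$. The third moment bound in Proposition 7 of \cite{E} therefore fails in that range. Corollary 3 of \cite{E}, which is deduced from it, is nevertheless true: its finite-dimensional part is contained in \cite{SWZ}, and the full statement follows from Theorem \ref{th3}.

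\section{Practical aspects}

We first read off how many walks are needed. As $B_H$ is continuous, weak convergence to $B_H$ in the Skorohod topology is equivalent to $d(Z,B_H)\to0$.

\begin{cor}
Let $M=M(N)$ and $N\to\infty$. Then $Z$ converges weakly to $B_H$ if and only if
$$\frac M{N^{2-2H}}\to\infty\ \ (H>\tfrac12),\qquad\liminf\frac{\log M}{\log N}\geq1\ \ (H=\tfrac12),\qquad\frac M{N^{1-2H}}\to\infty\ \ (H<\tfrac12).$$
\end{cor}

Thus the growth conditions of \cite{E} are necessary for $H\neq\frac12$, while for $H=\frac12$ it is enough to take $M=N^{1-o(1)}$.

From now on $H>\frac12$. Simulating $Z$ takes of the order of $MN$ operations. By Theorem \ref{th1}, the cheapest way to reach an accuracy $\eps$ with $\mu^H$ is to take $M\asymp N\asymp\eps^{-1/(2H-1)}$. The obstacle is the bias $N^{1-2H}$, which comes from the single constant $\kappa$ in \eqref{kappa}. It disappears if the right proportion of the walks are simple random walks.

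\begin{theo}\label{th4}
Let $H\in]1/2,1[$. In Theorem \ref{th1}, replace $\mu^H$ and $c_H$ by
$$\tilde\mu^H=\big(H-\tfrac12\big)\mu^H+\big(\tfrac32-H\big)\delta_{1/2},\qquad\tilde c_H=\sqrt{\frac{2H}{\Gamma(3-2H)}}.$$
Then, for all $N\geq2$ and $M\geq1$,
$$d(Z,B_H)\asymp W(Z,B_H)\asymp\min\Big(1,\ N^{-H}\sqrt{\log N}+\frac{N^{2-2H}}M\Big).$$
\end{theo}

Proof: We keep the notation of the proof of Theorem \ref{th1}. The new law of $u$ satisfies \eqref{A}, so \eqref{gauss} holds. The new covariance $\tilde r$ satisfies $\tilde c_H^2\tilde r(n)=c_H^2r(n)+\kappa\one_{n=0}$. By \eqref{kappa}, the sequence $\tilde c_H^2\tilde r-r_H$ has sum zero, and it is $O((1+|n|)^{-1-\alpha})$. The two spectral densities thus differ by $O(|\theta|^\alpha)$. In the coupling \eqref{coupl}, the difference has spectral density at most $C|\theta|^{1+\alpha}$. Its coordinates have bounded variance, so its norm has mean at most $C\sqrt{\log N}$. This gives the upper bound.

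The cases of bounded $N$ and of small $K$ are treated as before. Otherwise $1-EZ(1)^2=O(1/N)$, and \eqref{cos} gives $d(Z,B_H)\geq c/K-C/N$. We combine this with Proposition \ref{step}. \qed

\medskip
Put
$$N_\eps=\Big(\frac{\sqrt{\log(1/\eps)}}\eps\Big)^{1/H},\qquad M_\eps=\frac{N_\eps^{2-2H}}\eps.$$
By Theorem \ref{th4}, the accuracy $\eps$ is reached with $N\asymp N_\eps$ and $M\asymp M_\eps$. Three further families of measures are proposed in \cite{E} to speed up the simulation. The next result shows that neither these nor any other measure on $[\frac12,1]$ can improve on $\tilde\mu^H$ by more than a constant factor. The measure and the normalization may depend on $N$, $M$ and $\eps$.

\begin{theo}\label{th5}
Let $H\in]1/2,1[$. There are $c,\eps_0>0$, depending only on $H$, with the following property. Let $S$ be the sum of $M$ independent correlated walks whose persistences are drawn independently from any probability on $[\frac12,1]$. Let $a>0$ and $Z(t)=aS_{[Nt]}/N$. If $d(Z,B_H)\leq\eps\leq\eps_0$, then
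$$N\geq cN_\eps\qquad\text{and}\qquad M\geq cM_\eps.$$
\end{theo}

Proof: The bound on $N$ follows from Proposition \ref{step}. For the bound on $M$, we show that the roughness of $B_H$ forces $a^2M$ to be large, and that its Gaussian law and correlated increments force $a$ to be small.

\smallskip
{\it Step 1: $a^2M$ is large.} Take $n=[c'N_\eps]$, with $c'$ so small that $n\leq N$ and $E\,\Omega_n(B_H)\geq4\eps$. This is possible by Proposition \ref{step}, if $\eps_0$ is small. Then
$$E\,\Omega_n(Z)\geq\tfrac12E\,\Omega_n(B_H)\geq cn^{-H}\sqrt{\log2n}.$$
Each increment appearing in $\Omega_n(Z)$ is a sum of $M$ independent centered variables bounded by $2a/n$. So $E\,\Omega_n(Z)\leq Ca\sqrt{M\log2n}/n$, and
\begin{equation}\label{rough}
a^2M\geq cN_\eps^{2-2H}.
\end{equation}

\smallskip
{\it Step 2: $a$ is bounded.} Let $\ell=[N/2]$. Let $Z_1$ and $Z_2$ be the increments of $Z$ over $[0,\frac\ell N]$ and $[\frac\ell N,\frac{2\ell}N]$, and let $\zeta_1,\zeta_2$ be the contributions of one walk. Put $s^2=E[\zeta_1^2\,|\,u]$. Since $E[X_\ell^2\,|\,u]\geq c\ell\min(\ell,1/u)$, we have $s^2\geq ca^2/(Nv)$.

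The refresh times cut time into intervals that carry independent fair signs. Only the interval containing $\ell$ can contribute to both $\zeta_1$ and $\zeta_2$. Let it have $\ell_1$ points in $[1,\ell]$ and $\ell_2$ points in $[\ell+1,2\ell]$. Given $u$, these numbers are independent, with means at most $1/v$. Averaging over the signs, we get
$$\big|E[\sin\zeta_1\sin\zeta_2\,|\,u]\big|\leq\frac{a^2}{N^2}E[\ell_1\ell_2\,|\,u]\leq\frac{a^2}{(Nv)^2}\leq\frac{Cs^4}{a^2}.$$
Given the environment, the expectation of $\cos(Z_1\pm Z_2)$ is the product over the walks of the expectations of $\cos(\zeta_1\pm\zeta_2)$. These factors lie in $[-1,1]$, and $\cos(\zeta_1-\zeta_2)-\cos(\zeta_1+\zeta_2)=2\sin\zeta_1\sin\zeta_2$. The two products thus differ by at most $Ca^{-2}\sum_is_i^4$. On the other hand, $E\cos(Z_1-Z_2)-E\cos(Z_1+Z_2)\geq c$ for small $\eps$, because the corresponding increments of $B_H$ have correlation $r_H(1)>0$. Therefore
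\begin{equation}\label{corr}
c\leq E\min\Big(1,\ a^{-2}\sum_is_i^4\Big).
\end{equation}

Let $V=\sum_is_i^2$ be the conditional variance of $Z_1$. By Proposition \ref{mom}, the conditional fourth moment is at most $3V^2$. For $t\geq1$, the Paley--Zygmund inequality gives
$$P(V>t^2)\leq CP(|Z_1|>t/2)\leq C(\eps+1/t).$$
So \eqref{corr} yields $c\leq C(\eps+1/t)+t^4/a^2$. Taking $t$ large and $\eps_0$ small, we find $a\leq a_0$, where $a_0\geq1$ depends only on $H$.

\smallskip
{\it Step 3: $a$ is small.} Now $|\zeta_1|\leq a_0$. Put $\chi(t)=E\cos(t\zeta_1)$ and $t_0=1/(2a_0)$. For $0\leq t\leq2t_0$ we have $\chi(t)\geq\frac12$ and $|\chi(t)^M-\exp(-\frac{t^2}2(\ell/N)^{2H})|\leq\eps$. Taking logarithms,
$$M(1-\chi(t))=\tfrac{t^2}2(\ell/N)^{2H}+O(\eps+1/M).$$
We use the identity $2(1-\cos y)^2=4(1-\cos y)-(1-\cos2y)$, in which the quadratic terms cancel:
$$cME\zeta_1^4\leq2ME[(1-\cos t_0\zeta_1)^2]=4M(1-\chi(t_0))-M(1-\chi(2t_0))\leq C(\eps+1/M).$$
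By \eqref{corr}, $a^2\leq CMEs^4\leq CME\zeta_1^4\leq C(\eps+1/M)$. With \eqref{rough}, this gives $cN_\eps^{2-2H}\leq\eps M+1$. So $M\geq cM_\eps$ when $\eps_0$ is small. \qed

\medskip
For $H>\frac12$, the least value of $MN$ with which the method reaches the accuracy $\eps$ is thus of order
$$\eps^{-\frac{3-H}H}\big(\log\tfrac1\eps\big)^{\frac{3-2H}{2H}}.$$
For $H=\frac34$ this is $\eps^{-3}\log\frac1\eps$, against $\eps^{-4}$ with $\mu^H$. For $H<\frac12$, Theorem \ref{th3} settles the case of $\mu^H$, but we have not determined the best measure.

\end{document}
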